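\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Weighted Hankel and totally positive operators]
{On Spectral Multiplicity and Embedded Eigenvalues of Weighted Hankel
Operators and Totally Positive Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a bounded integral operator on the real line, with respect to an
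arbitrary Radon measure, whose kernel is continuous, positive, symmetric, and
totally positive. We prove that the resolvent kernel of $K$ has rank one
modulo a kernel holomorphic off the negative half-axis. It follows that, away
from zero, the singular spectrum of $K$ is simple and the absolutely
continuous spectrum has multiplicity at most two. In particular, the
Kellogg--Gantmacher--Krein theorem on simplicity of eigenvalues holds without
compactness. We then treat weighted Hankel operators with kernel
$w(s)h(s+t)\overline{w(t)}$, where $h$ is completely monotone and $h$ and
$|w|$ are asymptotic to powers. A relative error $o(1/|\log t|)$ excludes
eigenvalues in the interior of the essential spectrum, whereas an error
$O(1/|\log t|)$ can produce one at any prescribed energy. If the error is the
sum of a function integrable in $\log t$ and a function of bounded variation,
the spectrum there is purely absolutely continuous, and we determine its
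multiplicity. For weighted multiplicative Hilbert matrices, these conclusions
require only a weak mean value estimate for the weights.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Howland \cite{Howland} observed that Hankel operators with continuous spectrum
resemble one-dimensional Schr\"odinger operators. Yafaev \cite{Yafaev}
developed the corresponding scattering theory. For weighted Hankel operators
\begin{equation}\label{eq:H}
 (Hf)(s)=\int_0^\infty w(s)h(s+t)\overline{w(t)}f(t)\dd t,
 \qquad f\in L^2(\R_+),
\end{equation}
with asymptotically homogeneous kernel, Fedele and Pushnitski \cite{FP} found
the absolutely continuous spectrum, and Ma, Lu, and Zu
\cite[Theorem~3.3]{MLZ} excluded singular continuous spectrum under $C^2$
assumptions.

These results do not decide whether the continuous spectrum contains
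eigenvalues. For Schr\"odinger operators the answer is classical. Potentials
of size $o(1/x)$ have no positive eigenvalues \cite{Kato,Agmon,Simon}, and
potentials of size $O(1/x)$ may have them \cite{NW}. Decaying potentials that
are integrable up to a term of bounded variation give purely absolutely
continuous positive spectrum \cite{Weidmann}. The proofs use the differential
equation, while \eqref{eq:H} is non-local.

The question is central in the spectral analysis of the Helson matrices
\[
 T_\alpha=\left(\frac{\Gamma(\alpha)\sqrt{d_\alpha(m)d_\alpha(n)}}
 {\sqrt{mn}\,(\log mn)^\alpha}\right)_{m,n\ge2},
 \qquad \zeta(s)^\alpha=\sum_{n\ge1}d_\alpha(n)n^{-s},
\]
which are unitarily equivalent, modulo kernels, to operators \eqref{eq:H}.
Put $\Lambda_\alpha=\Gamma(\alpha/2)^2/\Gamma(\alpha)$. The following was
proved in \cite{BPSSV,PP} for the multiplicative Hilbert matrix $T_1$, and in
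\cite{MLZ} for $\alpha>1$.

\medskip\noindent\textbf{Theorem A.}
For $\alpha\ge1$, the essential spectrum of $T_\alpha$ is
$[0,\Lambda_\alpha]$. On this interval the spectrum is simple and purely
absolutely continuous.
\medskip

In \cite{MLZ}, embedded eigenvalues are excluded by a meromorphic continuation
of Mellin transforms, an inequality for the Gamma function, and a count of
sign changes based on total positivity. That argument needs the exact power
weight and the analytic expansion of $\zeta$ at its pole. We take from
\cite{MLZ} the idea that total positivity is the relevant structure, and we
show that neither of these special features is necessary.

A second question concerns multiplicity. By Kac's theorem \cite{Kac}, a
Schr\"odinger operator on the line has simple singular spectrum. Megretskii,
Peller, and Treil \cite{MPT} proved the same for the non-zero spectrum of
positive unweighted Hankel operators, together with the bound two for the
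absolutely continuous multiplicity. Half-line versions and generalized
eigenfunctions are studied in \cite{PT,Pushnitski}. These works rest on
Lyapunov identities of rank one or two, which are lost when a general weight
is introduced. Pushnitski \cite[Section~1]{Pushnitski} points out that the
underlying reason for the Schr\"odinger analogy is not understood. For totally
positive kernels, simplicity of eigenvalues is classical in the compact case
\cite{GK,Karlin}, and is proved in \cite[Section~5.2]{MLZ} above the essential
spectrum.

\subsection{Main results}

Let $X\subset\R$ be closed. A kernel $k$ on $X\times X$ is \emph{totally
positive} if
\[
 \det\bigl(k(x_i,y_j)\bigr)_{i,j=1}^r\ge0
 \qquad\text{for all } r\ge1,\quad x_1\le\dots\le x_r,\quad y_1\le\dots\le y_r.
\]
By a \emph{totally positive operator} we mean a bounded operator
\[
 (Kf)(x)=\int_Xk(x,y)f(y)\dd\mu(y)\qquad\text{on }L^2(\mu),
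\]
where $\mu\ne0$ is a Radon measure on $X$ and $k:X\times X\to(0,\infty)$ is
continuous, symmetric, and totally positive. Infinite matrices are included.
We write $K^\perp$ for the restriction of $K$ to $(\ker K)^\perp$, $K_\ac$ for
its absolutely continuous part, and $\simeq$ for unitary equivalence.

\begin{theorem}\label{thm:mult}
Let $K$ be a totally positive operator.
\begin{enumerate}
\item The singular spectrum of $K^\perp$ is simple. In particular, every
non-zero eigenvalue of $K$, embedded or not, is simple.
\item If $\supp\mu$ is bounded below or above, then $K^\perp$ has simple
spectrum.
\item Let $c\in X$, and let $K_-$ and $K_+$ be the compressions of $K$ to
$(-\infty,c)$ and $[c,\infty)$. Then
$K_\ac\simeq(K_-)_\ac\oplus(K_+)_\ac$. Hence the spectrum of $K^\perp$ has
multiplicity at most two.
\end{enumerate}
\end{theorem}

The resolvent of a semibounded Schr\"odinger operator on the line, taken below
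the spectrum, is a totally positive operator. So is, after a change of
variables, every bounded operator \eqref{eq:H} with $h$ completely monotone,
whatever the weight. Theorem~\ref{thm:mult} thus gives a common source for the
multiplicity bounds in the two theories.

Now let $\alpha>0$, let $h\ne0$ be completely monotone, and let $w$ be
measurable. Assume that
\[
 g(t)=t^\alpha h(t),\qquad \omega(t)=t^{1-\alpha}|w(t)|^2
\]
are bounded on $\R_+$ and have limits at $0$ and $\infty$. We label these two
ends by $-$ and $+$, and put
\[
 g_\pm(x)=g(e^{\pm x}),\qquad \omega_\pm(x)=\omega(e^{\pm x}),\qquad
 q_\pm=\lim_{x\to+\infty}g_\pm(x)\omega_\pm(x).
\]
One of the following conditions is said to hold at the end $\pm$ if it holds
for both $f=g_\pm$ and $f=\omega_\pm$:
\begin{align}
 &\int_0^L|f(x+\tau)-f(x)|\dd x=o(\log L)\quad(L\to\infty)
   &&\text{for every }\tau>0,\tag{H1}\\
 &\int_0^\infty|f(x+\tau)-f(x)|\dd x<\infty
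   &&\text{for every }\tau>0,\tag{H2}\\
 &\int_0^\infty x\,|f(x)-f(+\infty)|\dd x<\infty.\tag{H3}
\end{align}
Clearly (H3) implies (H2), and (H2) implies (H1). Suppose that
$f=f(+\infty)+f_1+f_2$. Then (H1) holds if $f_1$ and $f_2'$ are $o(1/x)$, and
(H2) holds if $f_1$ is integrable and $f_2$ has bounded variation.

\begin{theorem}\label{thm:hankel}
Under these assumptions, the operator \eqref{eq:H} has the following
properties.
\begin{enumerate}
\item If \textup{(H1)} holds at the end $\pm$, then $H$ has no eigenvalues in
$(0,q_\pm\Lambda_\alpha)$.
\item If \textup{(H2)} holds at the end $\pm$, then the spectrum of $H$ in
$(0,q_\pm\Lambda_\alpha)$ is purely absolutely continuous. If \textup{(H2)}
holds at each end with $q_\pm>0$, then $H_\ac$ is unitarily equivalent to
multiplication by the independent variable on
\[
 L^2(0,q_-\Lambda_\alpha)\oplus L^2(0,q_+\Lambda_\alpha).
\]
\item If \textup{(H3)} holds at the end $\pm$ and $q_\pm>0$, then
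$q_\pm\Lambda_\alpha$ is not an eigenvalue of $H$.
\item Part~\textup{(1)} is sharp. Every $\lambda\in(0,\Lambda_\alpha)$ is an
eigenvalue of some such $H$ with $g=1$ and $\omega_\pm(x)=1+O(1/x)$, and of
some such $H$ with $\omega=1$ and $g_\pm(x)=1+O(1/x)$.
\end{enumerate}
\end{theorem}

The assumptions of \cite[Theorem~1.3]{FP} imply (H2), and those of
\cite[Theorem~3.3]{MLZ} imply (H1). For completely monotone $h$, both classes
are therefore free of singular spectrum in the interior of the essential
spectrum. Those two theorems also allow kernels that are not completely
monotone, and we say nothing about that case.

\begin{corollary}\label{cor:helson}
Let $\alpha,q>0$, and let $\beta_n\ge0$, $n\ge2$, satisfy
\[
 \sum_{n\le x}\beta_n=\frac{q(\log x)^\alpha}{\Gamma(\alpha+1)}
 \bigl(1+\varepsilon(x)\bigr),\qquad
 \varepsilon(x)=o\Bigl(\frac1{\log\log x}\Bigr).
\]
Then the matrix
$\bigl(\Gamma(\alpha)\sqrt{\beta_m\beta_n}\,(\log mn)^{-\alpha}\bigr)$,
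indexed by $\{n:\beta_n>0\}$, is bounded, has simple spectrum, and has no
eigenvalues in $[0,q\Lambda_\alpha)$. Suppose further that
$\varepsilon(x)=O((\log\log x)^{-p})$. If $p>1$, then the spectrum fills this
interval and is purely absolutely continuous there. If $p>2$, then
$q\Lambda_\alpha$ is not an eigenvalue either.
\end{corollary}

The matrices of Theorem~A correspond to $\beta_n=d_\alpha(n)/n$. The corollary
allows every $\alpha>0$ and needs neither multiplicativity nor analytic
continuation.

\subsection{Proof strategy}

On an interval $[a,b]$, Sylvester's determinant identity shows that $k$ is a
rank-one kernel minus another totally positive kernel. All of the positive
spectrum is therefore created by a rank-one perturbation. Both terms in this
decomposition may blow up as $a\to-\infty$ and $b\to\infty$. The main estimate,
Lemma~\ref{lem:bound}, says that the resolvent kernel of the second term
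nevertheless stays bounded off the negative half-axis, in terms of $\|K\|$ and
local data only.

In the limit we obtain Theorem~\ref{thm:rankone}: the resolvent kernel has
rank one modulo a holomorphic kernel. This replaces the formula for the Green
function of a Sturm--Liouville operator as a product of two Weyl solutions. It
gives the multiplicity bounds. It also shows that any three values of a
generalized eigenfunction satisfy a linear relation with holomorphic
coefficients.

Where the kernel is close to a convolution kernel, a normal families argument
identifies these coefficients and shows that the eigenfunction is locally close
to a sinusoid, however small its amplitude may be. An almost conserved
Wronskian then bounds the amplitude from above and below.

\subsection{Organization of the paper}

Section~2 fixes notation and proves two elementary lemmas. The rank-one
decomposition is constructed in Section~3, and Theorem~\ref{thm:mult} is
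deduced in Section~4. Section~5 treats totally positive kernels that are
asymptotically translation invariant. Section~6 contains the proofs of
Theorem~\ref{thm:hankel} and Corollary~\ref{cor:helson}, and two questions.

\section{Preliminaries}

\subsection{Totally positive kernels}

We use one classical theorem: every eigenvalue of a square matrix whose minors
are all non-negative is real and non-negative \cite{GK},
\cite[Chapter~5]{Pinkus}. The matrix need not be symmetric.

Let $K$ be a totally positive operator. Its kernel is positive semi-definite,
so it is the reproducing kernel of a Hilbert space $\HH$ of continuous
functions on $X$. Put $k_x=k(\cdot,x)$. The map
$\Phi f=\int f(x)k_x\dd\mu(x)$ extends from compactly supported $f$ to a
bounded operator $L^2(\mu)\to\HH$, and $K=\Phi^*\Phi$. We work with
\[
 T=T_\mu=\Phi\Phi^*,\qquad
 \langle Tf_1,f_2\rangle_\HH=\int f_1\overline{f_2}\dd\mu .
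\]
Then $T^\perp\simeq K^\perp$, and $(\ker T)^\perp$ is the closed span of
$\{k_x:x\in\supp\mu\}$. With $E_T$ the spectral measure of $T$, set
\[
 \rho_{x,y}=\langle E_T(\cdot)k_y,k_x\rangle,\qquad
 M(x,y;\lambda)=\int\frac{\dd\rho_{x,y}(s)}{s-\lambda}.
\]
Since $T$ commutes with complex conjugation, $\rho_{x,y}=\rho_{y,x}$ is real.
All of our assumptions on $K$ are preserved by the reflection $x\mapsto-x$.

\subsection{Spectral preliminaries}

Throughout, $\Omega=\mathbb C\setminus(-\infty,0]$, and $\mathbf S_1$ denotes
the trace class. We shall use Ismagilov's theorem \cite{Ismagilov,HK}: if
$A_1,A_2$ are bounded and self-adjoint and $A_1A_2\in\mathbf S_1$, then
$(A_1+A_2)_\ac\simeq(A_1)_\ac\oplus(A_2)_\ac$.

\begin{lemma}\label{lem:slit}
Let $F$ be holomorphic in $\Omega$, take no value in $(-\infty,0)$, and be
real at a point $z_0>0$. Then
\[
 |F(z)|\le\Theta(z/z_0)F(z_0),\qquad\text{where}\quad
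 \Theta(re^{i\theta})=\frac{(1+r)^2}{r\cos^2(\theta/2)},\quad|\theta|<\pi.
\]
\end{lemma}

\begin{proof}
This is clear for constant $F$. Otherwise $F(\Omega)$ is open, so
$F(\Omega)\subset\Omega$. The function $s\mapsto(F(z_0s^2)/F(z_0))^{1/2}$ maps
the right half-plane into itself and fixes $1$. By the Schwarz lemma its
modulus is at most
\[
 \frac{|s+1|+|s-1|}{|s+1|-|s-1|}\le\frac{1+|s|^2}{\Re s}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two}
Let $N$ be a singular complex $2\times2$ matrix, and write
$\frac12(N+N^{\mathsf T})=S+iP$ with $S,P$ real. Then
$4\det P\le|N_{12}-N_{21}|^2$.
\end{lemma}

\begin{proof}
We have $0=\det N=\det(S+iP)+\frac14(N_{12}-N_{21})^2$. If $\det P>0$, then $P$
is definite and $P^{-1}S$ has real eigenvalues. Hence $|\det(S+iP)|\ge\det P$.
\end{proof}

\section{The rank-one decomposition of the resolvent}

\subsection{Finitely supported measures}

Fix $a\le b$ in $X$ and a measure $\nu=\sum_{j=1}^nm_j\delta_{t_j}$ on
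$X\cap[a,b]$, with $m_j>0$ and $t_1<\dots<t_n$. Unless stated otherwise,
variables range over $X\cap[a,b]$. The symmetric kernel
$G(x,y;z)=\langle(I-zT_\nu)^{-1}k_y,k_x\rangle$ is rational in $z$ and
satisfies
\begin{equation}\label{eq:G}
 G(x,y)=k(x,y)+z\int k(x,t)G(t,y)\dd\nu(t).
\end{equation}
If $z>0$ and $z\|T_\nu\|<1$, the Neumann series gives $G\ge k$. In that case
$G(\cdot,y)$ is a combination of the functions $k_t$ with non-negative
coefficients. Define
\[
 B(x,y)=\frac{k(x,b)k(a,y)}{k(a,b)}-k(x,y).
\]
By Sylvester's identity, $k(a,b)\det(B(x_i,y_j))_{i,j=1}^r$ is the minor of $k$
with rows $a,x_1,\dots,x_r$ and columns $y_1,\dots,y_r,b$. Thus $B$ is totally
positive; this is a standard construction, see \cite{Karlin,Pinkus}. It follows
that
\[
 D_\nu(z)=\det\bigl(\delta_{ij}+zB(t_i,t_j)m_j\bigr)\ne0,\qquad z\in\Omega.
\]
Consequently the equations
\begin{equation}\label{eq:Y}
\begin{aligned}
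 Y(x,y)+z\int B(x,t)Y(t,y)\dd\nu(t)&=B(x,y),\\
 \phi(x)+z\int B(x,t)\phi(t)\dd\nu(t)&=\frac{k(x,b)}{k(a,b)}
\end{aligned}
\end{equation}
have unique solutions $Y(x,y;z)$ and $\phi(x;z)$. These are holomorphic in
$\Omega$ and real for $z>0$. As $B(a,\cdot)=B(\cdot,b)=0$, we have
$Y(a,\cdot)=Y(\cdot,b)=0$, and $Y$ does not depend on the masses of $\nu$ at
$a$ and $b$.

\begin{lemma}\label{lem:finite}
As rational functions of $z$,
\begin{equation}\label{eq:finite}
 G(x,y)+Y(x,y)=\phi(x)G(a,y),\qquad \phi(x)=\frac{G(x,b)}{G(a,b)}.
\end{equation}
If $T_\nu u=\lambda u$ with $\lambda>0$, then $u(x)=\phi(x;1/\lambda)u(a)$.
\end{lemma}

\begin{proof}
Put $\Pi f=f-f(a)k_b/k(a,b)$, so that $\Pi k_t=-B(\cdot,t)$. Applying $\Pi$ to
an equation $f-z\int k_tf(t)\dd\nu(t)=f_0$ gives
\[
 f+z\int B(\cdot,t)f(t)\dd\nu(t)=f(a)\frac{k_b}{k(a,b)}+\Pi f_0.
\]
Take $f=G(\cdot,y)$ and $f_0=k_y$, and compare with \eqref{eq:Y}. This proves
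the first identity, and the second is its case $y=b$. For the last assertion
take $f=u$ and $f_0=0$.
\end{proof}

\subsection{Uniform estimates}

The bound in the next lemma does not depend on $a$ and $b$.

\begin{lemma}\label{lem:bound}
Let $a\le c'\le c<d\le d'\le b$ and $\gamma\ge1$. Assume that
$\gamma^{-1}\le k\le\gamma$ on $[c',d']^2$ and that
\[
 \|T_\nu\|\le\gamma,\qquad \nu([c',d'])\le\gamma,\qquad
 \nu([c',c])\ge\gamma^{-1},\qquad \nu([d,d'])\ge\gamma^{-1}.
\]
Then for every compact set $Z\subset\Omega$,
\[
 |Y(x,y;z)|\le C(\gamma,Z),\qquad x,y\in[c,d],\quad z\in Z.
\]
The condition on $\nu([c',c])$ may be omitted if $c=a$, and the condition on
$\nu([d,d'])$ may be omitted if $d=b$.
\end{lemma}

\begin{proof}
The last sentence follows by adding a unit mass at the endpoint concerned and
replacing $\gamma$ by $3\gamma$. Write $\nu=\nu'+\nu''$, where $\nu''$ is the
restriction of $\nu$ to $(c,d)$. Let $G'$ and $Y'$ be the kernels associated
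with $\nu'$, and put $z_0=1/(2\gamma)$.

\smallskip\noindent\emph{Step 1: $zY'(x,y;z)$ takes no negative value.}
Fix $x,y\in[c,d]$ and $s>0$. Consider the matrix $(B(t_i,t_j)m_j)$ indexed by
the atoms of $\nu'$. Between the atoms $t_j\le c$ and the atoms $t_j\ge d$,
insert one more index, with row variable $x$, column variable $y$, and mass
$s$. Row and column variables are still in increasing order, so the enlarged
matrix $\mathbf B$ has non-negative minors. Taking a Schur complement, we find
\[
 0\ne\det(I+z\mathbf B)=D_{\nu'}(z)\bigl(1+szY'(x,y;z)\bigr),\qquad z\in\Omega.
\]
Since $s>0$ is arbitrary, the claim follows.

\smallskip\noindent\emph{Step 2: a bound at $z=z_0$.}
In this step $z=z_0$. Let $Q=[c',c]\cup[d,d']$ and
\[
 p(t)=\int_QG'(s,t)\dd\nu(s).
\]
On $[c',d']^2$ we have $G'\le2\gamma$, so $p\le2\gamma^2$ on $Q$.

Let $x\in[c,d]$. If $s$ and $t$ are both $\le x$ or both $\ge x$, a minor of
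order two gives $k(x,t)k(s,x)\le k(x,x)k(s,t)$. Integrate in $s$ over $[c',c]$
when $t\le x$, and over $[d,d']$ when $t\ge x$. We get
$k(x,t)\le\gamma^3\int_Qk(s,t)\dd\nu(s)$ for all $t$. Taking non-negative
combinations gives
\begin{equation}\label{eq:harnack1}
 G'(x,t)\le\gamma^3p(t),\qquad x\in[c,d],\quad t\in[a,b].
\end{equation}

Next we bound $G'(a,b)$ from below. By \eqref{eq:G},
$G'(s,b)\ge z_0\gamma^{-1}p(b)$ for $s\in Q$. Put
\[
 \theta=\frac{z_0^2\,p(b)}{\gamma(1+\gamma)},\qquad f=G'(\cdot,b)-\theta p .
\]
Then $z_0f-\theta\ge0$ on $Q$, and \eqref{eq:G} gives
\[
 f=k_b+\int_Qk_s\bigl(z_0f(s)-\theta\bigr)\dd\nu(s)
   +z_0\int_{\R\setminus[c',d']}k_tf(t)\dd\nu(t).
\]
The first two terms are non-negative. The operator in the last term preserves
non-negativity and has norm at most $1/2$. Iteration yields $f\ge0$, and in
particular $G'(a,b)\ge\theta p(a)$. Together with \eqref{eq:finite} and
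\eqref{eq:harnack1}, this shows that
\[
 Y'(x,y;z_0)\le\frac{G'(x,b)G'(a,y)}{G'(a,b)}
 \le\frac{\gamma^7(1+\gamma)}{z_0^2},\qquad x,y\in[c,d].
\]
By Step~1 and Lemma~\ref{lem:slit}, the asserted bound holds for $Y'$.

\smallskip\noindent\emph{Step 3: restoring the mass in $(c,d)$.}
In matrix notation on the atoms of $\nu$, we have
$I+zB\nu=(I+zB\nu')(I+zY'\nu'')$. Likewise, \eqref{eq:Y} gives
\[
 Y(x,y)+z\int Y'(x,t)Y(t,y)\dd\nu''(t)=Y'(x,y).
\]
The Fredholm determinant of this equation is $D=D_\nu/D_{\nu'}$. Fredholm's
formulas read
\begin{align*}
 D(z)&=\sum_{r\ge0}\frac{z^r}{r!}\int
 Y'\binom{s_1,\dots,s_r}{s_1,\dots,s_r}\dd\nu''(s_1)\cdots\dd\nu''(s_r),\\
 D(z)Y(x,y;z)&=\sum_{r\ge0}\frac{z^r}{r!}\int
 Y'\binom{x,s_1,\dots,s_r}{y,s_1,\dots,s_r}\dd\nu''(s_1)\cdots\dd\nu''(s_r),
\end{align*}
where the integrands are the minors of $Y'$ with the indicated rows and
columns. By Step~2 and Hadamard's inequality, both sums are bounded on compact
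subsets of $\Omega$, uniformly for fixed $\gamma$. The function $D$ has no
zeros in $\Omega$. Expanding $D_\nu$ and $D_{\nu'}$ in principal minors of $B$
shows that $D(z_0)\ge1$. By the theorems of Montel and Hurwitz, $1/D$ is also
bounded on compact sets, uniformly for fixed $\gamma$.
\end{proof}

To the left of the support there is a more explicit bound.

\begin{lemma}\label{lem:left}
Suppose that $\nu$ is supported in $[c,b]$, where $c\in X$, and let $z_0>0$
satisfy $z_0\|T_\nu\|<1$. For $y\in X$ with $y\le c$, the function
$\psi(y;z)=G(y,b;z)/G(c,b;z)$ is holomorphic in $\Omega$, and
\[
 |\psi(y;z)|\le\Theta(z/z_0)\frac{k(y,c)}{k(c,c)}.
\]
If $T_\nu u=\lambda u$ with $\lambda>0$, then $u(y)=\psi(y;1/\lambda)u(c)$.
\end{lemma}

\begin{proof}
Put
\[
 p_y(z)=\det\begin{pmatrix}k(y,b)&-zk(y,t_j)m_j\\
 k(t_i,b)&\delta_{ij}-zk(t_i,t_j)m_j\end{pmatrix}.
\]
The two Schur complements give
$p_y(z)=\det(I-zT_\nu)G(y,b;z)=k(y,b)D_\nu(z)$, where $D_\nu$ is formed with
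$a=y$. Thus $p_y$ has no zeros in $\Omega$, and $\psi=p_y/p_c$.

The proof that $D_\nu\ne0$ used only the matrix of $k$ with rows
$y,t_1,\dots,t_n$ and columns $t_1,\dots,t_n,b$, and only that its entries are
positive and its minors non-negative. Both properties persist when its first
row is replaced by $k(y,\cdot)+sk(c,\cdot)$ with $s>0$. Hence $p_y+sp_c$ has no
zeros in $\Omega$, so $\psi$ takes no negative value.

For $t\ge c$ we have $k(y,t)k(c,c)\le k(y,c)k(c,t)$. Taking non-negative
combinations gives $\psi(y;z_0)\le k(y,c)/k(c,c)$, and Lemma~\ref{lem:slit}
gives the bound. The last assertion is Lemma~\ref{lem:finite} with $a=y$ and
$x=c$.
\end{proof}

\subsection{Passage to the limit}\label{sec:limit}

Let $J$ be a closed interval containing $\supp\mu$. We require that $J$ be
bounded on each side on which $\supp\mu$ is bounded, and that its finite
endpoints lie in $X$. Put $X_0=X\cap J$.

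Choose intervals $[a_n,b_n]$ with endpoints in $X$ that increase to $J$ and
share its finite endpoints. The map $t\mapsto\langle\cdot,k_t\rangle k_t$ is
norm continuous. Using Riemann sums of mesh at most $1/n$, we therefore find
finitely supported measures $\nu_n$ on $X\cap[a_n,b_n]$ such that
$T_n=T_{\nu_n}$ is within $1/n$ of $T_{\mu|[a_n,b_n]}$. Then
\[
 \nu_n\to\mu\ \text{vaguely},\qquad T_n\to T\ \text{strongly},\qquad
 \|T_n\|\le\|T\|+1/n.
\]
A subscript $n$ will refer to the data $a_n,b_n,\nu_n$. Limits of normal
families indexed by $n$ are taken along one fixed free ultrafilter.

\begin{theorem}\label{thm:rankone}
There are functions $R(x,y;\cdot)$, $x,y\in X_0$, holomorphic in $\Omega$ and
real on $(0,\infty)$, with the following properties.
\begin{enumerate}
\item For non-real $\lambda$, the kernel $M(x,y;\lambda)-R(x,y;\lambda)$ on
$X_0\times X_0$ has rank at most one.
\item Let $c'<c<d<d'$ lie in $J$. Assume that $\gamma^{-1}\le k\le\gamma$ on
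$[c',d']^2$, that $\|T\|$ and $\mu([c',d'])$ are less than $\gamma$, and that
$\mu((c',c))$ and $\mu((d,d'))$ exceed $\gamma^{-1}$. Then
$|R(x,y;\lambda)|\le C(\gamma,Z)$ for $x,y\in[c,d]$ and $\lambda$ in a compact
set $Z\subset\Omega$.
\item Put $\Delta(x,y;\lambda)=R(y,x;\lambda)-R(x,y;\lambda)$. For
$x_1,x_2,x_3,y\in X_0$, we have, as measures on $(0,\infty)$,
\begin{equation}\label{eq:three}
 \Delta(x_2,x_3)\dd\rho_{x_1,y}+\Delta(x_3,x_1)\dd\rho_{x_2,y}
 +\Delta(x_1,x_2)\dd\rho_{x_3,y}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
If $J$ is a point, take $R=0$. Otherwise every compact subset of $X_0$ lies in
an interval $[c,d]$ to which Lemma~\ref{lem:bound} applies, with a single
$\gamma$, for all large $n$. Indeed, on a bounded side of $J$ we use the
endpoint, and on an unbounded side $\mu$ has mass arbitrarily far out. Hence
the functions
\[
 R_n(x,y;\lambda)=\lambda^{-1}Y_n(x,y;1/\lambda)
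\]
form a normal family in $\Omega$. Let $R$ be their limit. Since
$M_n(x,y;\lambda)=-\lambda^{-1}G_n(x,y;1/\lambda)$, all minors of order two of
$M_n-R_n$ vanish by \eqref{eq:finite}. Also $M_n\to M$ for non-real $\lambda$.
This proves (1). Part~(2) follows from Lemma~\ref{lem:bound} and vague
convergence.

Write $N=M-R$, so that $\Delta(x,y)=N(x,y)-N(y,x)$. For a kernel of rank at
most one, the cyclic sum $\sum\Delta(x_2,x_3)N(x_1,y)$ is a multiple of a
determinant with two equal columns, and so it vanishes. Thus
$\sum\Delta(x_2,x_3)M(x_1,y)$ continues holomorphically across $(0,\infty)$.
Stieltjes inversion gives \eqref{eq:three}.
\end{proof}

\section{Spectral multiplicity}

\subsection{The singular spectrum}

\begin{proof}[Proof of part~(1) of Theorem~\ref{thm:mult}]
Let $(x_j)$ be dense in $\supp\mu$. Choose $c_j>0$ such that
$\rho=\sum c_j\rho_{x_j,x_j}$ is finite, and put
$P_{ij}=\dd\rho_{x_i,x_j}/\dd\rho$. The multiplicity function of $T^\perp$ is
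the rank of the positive semi-definite matrix $(P_{ij}(\lambda))$.

Let $\pi_\epsilon(\lambda)=\Im\int(s-\lambda-i\epsilon)^{-1}\dd\rho(s)$. By the
differentiation theorem for measures, almost every $\lambda>0$ with respect to
the singular part of $\rho$ satisfies
\[
 \pi_\epsilon(\lambda)\to\infty,\qquad
 \frac{\Im M(x_i,x_j;\lambda+i\epsilon)}{\pi_\epsilon(\lambda)}\to P_{ij}(\lambda)
 \qquad(\epsilon\downarrow0)
\]
for all $i,j$. Apply Lemma~\ref{lem:two} to $M-R$ on $\{x_i,x_j\}$ and divide
by $\pi_\epsilon^2$. Since $R$ stays bounded, we obtain
$P_{ii}P_{jj}-P_{ij}^2\le0$. A Gram matrix with this property has rank at most
one.
\end{proof}

\subsection{Operators on a half-line}

\begin{lemma}\label{lem:half}
Let $\supp\mu\subset[a,\infty)$ with $a\in X$, and let $J$ have left endpoint
$a$. Let $d\in X_0$, and let $I\subset(0,\infty)$ be a compact interval. There
are real continuous functions $\varphi(x;\cdot)$ on $I$, bounded uniformly for
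$x\in X\cap(-\infty,d]$, such that
\[
 E_T(I)k_x=\varphi(x;T)E_T(I)k_a .
\]
\end{lemma}

\begin{proof}
Put $\varphi_n(x;\lambda)=\phi_n(x;1/\lambda)$ for $x>a$. For $x\le a$, put
$\varphi_n(x;\lambda)=\psi_n(x;1/\lambda)$, with $c=a$ in
Lemma~\ref{lem:left}. Testing against the eigenvectors of $T_n$ gives
\[
 \chi(T_n)k_x=\chi(T_n)\varphi_n(x;T_n)k_a,\qquad\chi\in C_c(0,\infty).
\]
We can pass to the limit, and the lemma follows, once the $\varphi_n$ are shown
to be locally bounded in $\Re\lambda>0$, uniformly in $x\le d$ and large $n$.
For $x\le a$ this is Lemma~\ref{lem:left}. For $a<x\le d$, \eqref{eq:finite}
gives
\[
 \varphi_n(x;\lambda)=\frac{M_n(x,a;\lambda)-R_n(x,a;\lambda)}{M_n(a,a;\lambda)} .
\]
Consider a circle with diameter $[\lambda_1,\lambda_2]\subset(0,\infty)$. On
it, the numerator is $O(|\Im\lambda|^{-1})$, and
$|M_n(a,a;\lambda)|\ge|\Im M_n(a,a;\lambda)|\gtrsim|\Im\lambda|$. Moreover,
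$|\lambda-\lambda_1||\lambda-\lambda_2|=(\lambda_2-\lambda_1)|\Im\lambda|$
there. Thus $(\lambda-\lambda_1)^2(\lambda-\lambda_2)^2\varphi_n$ is uniformly
bounded on the circle, and hence inside it. Such discs exhaust the right
half-plane.
\end{proof}

\begin{proof}[Proof of part~(2) of Theorem~\ref{thm:mult}]
By Lemma~\ref{lem:half}, the cyclic subspace generated by $k_a$ contains
$(\ker T)^\perp$. A support bounded above is handled by reflection.
\end{proof}

For $c\in X$, let $\mu_-$ and $\mu_+$ be the restrictions of $\mu$ to
$(-\infty,c)$ and $[c,\infty)$. Let $T_\pm=\Phi_\pm\Phi_\pm^*$ be the
corresponding operators on $\HH$, so that $T=T_-+T_+$. We record a unique
continuation property.

\begin{corollary}\label{cor:uc}
If all functions in a closed $T$-invariant subspace $\mathcal N\subset\HH$
vanish on $X\cap[c,\infty)$, then $\mathcal N\subset\ker T$.
\end{corollary}

\begin{proof}
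On $\mathcal N$ we have $T=T_-$. So $\mathcal N$ is invariant for $T_-$ and
orthogonal to $k_c$. The reflected form of Lemma~\ref{lem:half} gives
$\mathcal N\subset\ker T_-$.
\end{proof}

\subsection{Decoupling of the two ends}

\begin{proof}[Proof of part~(3) of Theorem~\ref{thm:mult}]
By Ismagilov's theorem, it is enough to prove that $T_+T_-\in\mathbf S_1$. We
may assume that $\mu_\pm\ne0$. Let $T_n$ be the approximations of $T_+$ from
Section~\ref{sec:limit}, with $a_n=c$. Put $z_0=(2\|T\|+2)^{-1}$ and
\[
 I_j=\{\lambda>0:\ 2^jz_0\le1/\lambda<2^{j+1}z_0\},\qquad j\ge1.
\]
These intervals cover the positive spectra of $T_n$ and $T_\pm$. For $y\le c$,
Lemma~\ref{lem:left} bounds $\psi_n(y;z)$ by $C2^jk(y,c)$ on the disc
$|z/(2^jz_0)-3/2|\le1$. Therefore
\[
 \psi_n(y;z)=\sum_{l\ge0}c_{jl}(y)\Bigl(\frac z{2^jz_0}-\frac32\Bigr)^l,
 \qquad |c_{jl}(y)|\le C2^jk(y,c),
\]
where $c_{jl}$ is continuous and $C$ is independent of $n,j,l$. It follows that
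\[
 E_{T_n}(I_j)k_y=\sum_{l\ge0}c_{jl}(y)e_{jl},\qquad\|e_{jl}\|\le2^{-l}\|k_c\|,
\]
with vectors $e_{jl}$ independent of $y$. This expresses $E_{T_n}(I_j)\Phi_-$
as a series of rank-one operators. Since
$\int k(y,c)^2\dd\mu(y)=\langle Tk_c,k_c\rangle<\infty$, its trace norm is
$O(2^j)$. Summing over $j$, we get
$\sup_n\|T_n^{5/4}\Phi_-\|_{\mathbf S_1}<\infty$.

The trace norm is lower semicontinuous under strong convergence, so
$T_+^{5/4}T_-^{1/2}\in\mathbf S_1$. By reflection,
$T_+^{1/2}T_-^{5/4}\in\mathbf S_1$. Hence
\[
 \|E_{T_+}(I_j)E_{T_-}(I_l)\|_{\mathbf S_1}
 \lesssim\min\{2^{5j/4+l/2},2^{j/2+5l/4}\}\le2^{7(j+l)/8},
\]
and $\|T_+T_-\|_{\mathbf S_1}\lesssim\sum_{j,l}2^{-(j+l)/8}<\infty$.
\end{proof}

\section{Absence of embedded eigenvalues and of singular spectrum}

In this section $K$ is a totally positive operator with $X=\R$ and
$\dd\mu=v(x)\dd x$, where $v\ge0$ is bounded. We assume that
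$k(x,y)\le Ce^{-2\delta|x-y|}$ for some $\delta>0$ and that, as $t\to+\infty$,
\begin{equation}\label{eq:limit}
 k(t+x,t+y)\to\kappa(x-y)\ \text{locally uniformly},\qquad
 \int_t^{t+1}|v(x)-1|\dd x\to0 .
\end{equation}
We also assume that $\kappa>0$ and that $m(\xi)=\int\kappa(x)e^{-i\xi x}\dd x$
satisfies $m'(\xi)<0$ for $\xi>0$. Put $\Lambda=m(0)$. For
$0<\lambda\le\Lambda$, define $\xi_\lambda\ge0$ by $m(\xi_\lambda)=\lambda$.
Finally, set
\begin{align*}
 \eta_\tau(x)&=\int_\R|k(x+\tau,y+\tau)v(y+\tau)-k(x,y)v(y)|\,e^{\delta|x-y|}\dd y,\\
 \eta_\infty(x)&=\int_\R|k(x,y)v(y)-\kappa(x-y)|\,e^{\delta|x-y|}\dd y .
\end{align*}

\begin{theorem}\label{thm:end}
The following assertions hold.
\begin{enumerate}
\item If $\int_0^L\eta_\tau=o(\log L)$ for every $\tau>0$, then $K$ has no
eigenvalues in $(0,\Lambda)$.
\item If $\int_0^\infty\eta_\tau<\infty$ for every $\tau>0$, then the spectrum
of $K$ in $(0,\Lambda)$ is purely absolutely continuous. If in addition $v=0$
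on $(-\infty,0)$, then this part of $K$ is unitarily equivalent to
multiplication by the independent variable on $L^2(0,\Lambda)$.
\item If $\int_0^\infty x\,\eta_\infty(x)\dd x<\infty$, then $\Lambda$ is not
an eigenvalue of $K$.
\end{enumerate}
\end{theorem}

\subsection{Generalized eigenfunctions}

Fix $J=X_0$, $R$, and $\Delta$ as in Theorem~\ref{thm:rankone}, with
$J=[0,\infty)$ if $v=0$ on $(-\infty,0)$. In every case $J$ contains a right
half-line. We call $u:\R\to\R$ an \emph{admissible solution} at energy
$\lambda>0$ if it is continuous, grows at most polynomially, and satisfies
\begin{gather}
 \int_\R k(x,y)u(y)v(y)\dd y=\lambda u(x),\qquad x\in\R,\label{eq:eigen}\\
 \Delta(x_2,x_3;\lambda)u(x_1)+\Delta(x_3,x_1;\lambda)u(x_2)
 +\Delta(x_1,x_2;\lambda)u(x_3)=0\label{eq:threeu}
\end{gather}
for all rational $x_1,x_2,x_3\in J$.

\begin{lemma}\label{lem:gen}
Fix $y\in J$ and put $\rho=\rho_{y,y}$. There is a jointly measurable function
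$u_\lambda(x)$ such that, on $(0,\infty)$ and for every $x$,
\[
 \dd\rho_{x,y}=u_\lambda(x)\dd\rho,\qquad u_\lambda(x)^2\dd\rho\le\dd\rho_{x,x}.
\]
Equality holds if the cyclic subspace generated by $k_y$ contains
$(\ker T)^\perp$. For $\rho$-almost every $\lambda>0$, the function $u_\lambda$
is an admissible solution that does not vanish identically on any right
half-line. If $\rho(\{\lambda\})>0$, then $u_\lambda\in L^2(\R)\cap C_0(\R)$.
\end{lemma}

\begin{proof}
Project $k_x$ onto the cyclic subspace generated by $k_y$, and identify that
subspace with $L^2(\rho)$. We obtain a bounded continuous map
$\R\to L^2(\rho)$. It has a real, jointly measurable representative
$\tilde u_\lambda(x)$, which satisfies the stated relations between measures.
By Fubini's theorem, $\int\tilde u_\lambda(x)^2(1+x^2)^{-1}\dd x<\infty$ for
almost every $\lambda$. For such $\lambda>0$, the function
\[
 u_\lambda(x)=\lambda^{-1}\int k(x,t)\tilde u_\lambda(t)\dd\mu(t)
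\]
is continuous and $O(1+|x|)$. The identity $Tk_x=\int k(x,t)k_t\dd\mu(t)$ shows
that, for each $x$, $u_\lambda(x)=\tilde u_\lambda(x)$ for almost every
$\lambda$. Another use of Fubini's theorem gives \eqref{eq:eigen}, and
\eqref{eq:three} gives \eqref{eq:threeu}.

For an integer $c$, let $Z_c$ be the set of $\lambda>0$ such that $u_\lambda=0$
on $[c,\infty)$. All functions in the cyclic subspace generated by
$E_T(Z_c)k_y$ vanish on $[c,\infty)$. Corollary~\ref{cor:uc} gives
$\rho(Z_c)=0$.

If $\rho(\{\lambda\})>0$, then $u_\lambda$ is a multiple of
$E_T(\{\lambda\})k_y$, so $u_\lambda v\in L^2(\R)$. By \eqref{eq:eigen},
$|u_\lambda|\lesssim e^{-2\delta|\cdot|}*|u_\lambda v|$, which proves the last
assertion.
\end{proof}

\subsection{Local behavior of admissible solutions}

Fix a non-degenerate compact interval $I\subset(0,\Lambda]$ and a rational
$\tau>0$ such that $\tau\xi_\lambda\le1$ on $I$. Put
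\[
 s_\lambda(x)=\frac{\sin\xi_\lambda x}{\sin\xi_\lambda\tau}\quad(\lambda<\Lambda),
 \qquad s_\Lambda(x)=\frac x\tau .
\]
For an admissible solution $u$ at energy $\lambda\in I$, define
\[
 A(t)=|u(t)|+|u(t+\tau)|,\qquad
 f_t(x)=u(t)s_\lambda(\tau-x)+u(t+\tau)s_\lambda(x).
\]

\begin{lemma}\label{lem:sin}
For all $L,\epsilon>0$ there is $t_*$, independent of $u$ and of
$\lambda\in I$, such that
\[
 |u(t+x)-f_t(x)|\le\epsilon A(t),\qquad t\ge t_*,\quad|x|\le L.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:threeu} and the continuity of $u$, it suffices to prove that
$\Delta(t,t+\tau;\lambda)\ne0$ on $I$ for large $t$ and that
\begin{equation}\label{eq:ratios}
 \frac{\Delta(t,t+x;\lambda)}{\Delta(t,t+\tau;\lambda)}\to s_\lambda(x),\qquad
 \frac{\Delta(t+x,t+\tau;\lambda)}{\Delta(t,t+\tau;\lambda)}\to s_\lambda(\tau-x)
\end{equation}
as $t\to+\infty$, uniformly for $\lambda\in I$ and $|x|\le L$.

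The $j$th moment of $\rho_{t+x,t+y}$ is the kernel of $K^{j+1}$ at
$(t+x,t+y)$. By \eqref{eq:limit} and dominated convergence, it tends to
$(2\pi)^{-1}\int m(\xi)^{j+1}e^{i\xi(x-y)}\dd\xi$, locally uniformly in $x,y$.
These measures have bounded variation and support, uniformly in $t$. Hence they
converge weakly:
\begin{equation}\label{eq:weak}
 \dd\rho_{t+x,t+y}(\lambda)\to\frac{p(\lambda)}\pi\cos\bigl(\xi_\lambda(x-y)\bigr)
 \mathbf 1_{(0,\Lambda)}(\lambda)\dd\lambda,\qquad
 p(\lambda)=\frac\lambda{|m'(\xi_\lambda)|}.
\end{equation}

Take any sequences $t_n\to+\infty$ and $x^{(n)}\to x$. Consider the $3\times3$
matrices of $M$ and $R$ at the points $t_n$, $t_n+\tau$, $t_n+x^{(n)}$. By
\eqref{eq:limit}, part~(2) of Theorem~\ref{thm:rankone} applies with $\gamma$
independent of $n$. Along a subsequence, the matrices of $R$ therefore converge
locally uniformly in $\Omega$ to a matrix $R^\infty$. The matrices of $M$
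converge to the Cauchy transform $M^\infty$ of the limit in \eqref{eq:weak} at
the points $0,\tau,x$. The difference $M^\infty-R^\infty$ has rank at most one.
Put $\Delta_{ij}=R^\infty_{ji}-R^\infty_{ij}$.

Apply Lemma~\ref{lem:two} to the first two rows and columns, and let the
spectral parameter tend to $\lambda\in(0,\Lambda)$ from above. Since
$R^\infty(\lambda)$ is real, we get
\[
 |\Delta_{12}(\lambda)|\ge2p(\lambda)|\sin\xi_\lambda\tau| .
\]
As $|m'(\xi)|\le C\xi$, the right side is bounded away from zero on
$I\cap(0,\Lambda)$. By continuity, $\Delta_{12}$ has no zeros on $I$.

The proof of \eqref{eq:three} applies to $M^\infty-R^\infty$. For
$\lambda\in I\cap(0,\Lambda)$ it gives
\[
 \Delta_{23}f(0)+\Delta_{31}f(\tau)+\Delta_{12}f(x)=0
\]
when $f(s)=\cos\xi_\lambda s$ or $f(s)=\cos\xi_\lambda(s-\tau)$. The span of
these two functions contains $s_\lambda$ and $s_\lambda(\tau-\cdot)$. Hence
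$\Delta_{13}=\Delta_{12}s_\lambda(x)$ and
$\Delta_{32}=\Delta_{12}s_\lambda(\tau-x)$, and by continuity this holds on all
of $I$. Since the sequences were arbitrary, \eqref{eq:ratios} follows.
\end{proof}

We have $|s_\lambda(x)|\le2|x|/\tau$. For each $L$, Lemma~\ref{lem:sin} thus
gives $A(t+x)\le(6+4L/\tau)A(t)$ for $|x|\le L$ and large $t$. Choose $L$ with
$6+4L/\tau\le e^{\delta L/2}$ and iterate. We obtain $t_0>0$ and $C$,
independent of $u$ and $\lambda\in I$, such that
\begin{equation}\label{eq:slow}
 A(y)\le Ce^{\delta|y-t|/2}A(t),\qquad y,t\ge t_0 .
\end{equation}
To include the points $y<t_0$, put
\[
 \|u\|_*=\sup_{y\le t_0+\tau}e^{-\delta|y|}|u(y)|,\qquad
 \widetilde A(t)=A(t)+\|u\|_*e^{-\delta t}.
\]
Then, again with a uniform constant,
\begin{equation}\label{eq:major}
 |u(y)|\le Ce^{\delta|y-t|}\widetilde A(t),\qquad y\in\R,\quad t\ge t_0 .
\end{equation}
If $u$ does not vanish identically on $[t_0,\infty)$, then \eqref{eq:slow}
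gives $A(t)\ge c_ue^{-\delta t/2}$ there, with $c_u>0$. In that case
\begin{equation}\label{eq:equiv}
 \widetilde A(t)/A(t)\to1,\qquad t\to+\infty .
\end{equation}

\subsection{The Wronskian estimate}

\begin{lemma}\label{lem:amp}
Suppose that $I\subset(0,\Lambda)$. There is $C$ such that every admissible
solution at an energy in $I$ satisfies
\[
 A(t)\le C\|u\|_*\exp\Bigl(C\int_0^t\eta_\tau\Bigr),\qquad t\ge t_0.
\]
If $u$ does not vanish identically on $[t_0,\infty)$, then also
$A(t)\ge c_u\exp\bigl(-C\int_0^t\eta_\tau\bigr)$ for some $c_u>0$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_\lambda$ and define
\[
 W(t)=\iint_{x<t<y}k(x,y)\bigl[u(x+\tau)u(y)-u(x)u(y+\tau)\bigr]\dd\mu(x)\dd\mu(y).
\]
The integrand is antisymmetric in $x$ and $y$. Using \eqref{eq:eigen} at $t$
and at $t+\tau$, we find that $W$ is locally absolutely continuous, with
\begin{align*}
 W'(t)&=v(t)\int k(t,y)\bigl[u(t+\tau)u(y)-u(t)u(y+\tau)\bigr]v(y)\dd y\\
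 &=v(t)u(t)\int\bigl[k(t+\tau,y+\tau)v(y+\tau)-k(t,y)v(y)\bigr]u(y+\tau)\dd y.
\end{align*}
By \eqref{eq:major}, $|W'(t)|\le C\eta_\tau(t)\widetilde A(t)^2$ for
$t\ge t_0$.

Write $f_t(x)=r(t)\cos(\xi x+\theta(t))$. Since $\xi\tau\le1$ is bounded away
from zero on $I$, we have $r(t)\asymp A(t)$. Direct calculation gives
\begin{gather*}
 f_t(x+\tau)f_t(y)-f_t(x)f_t(y+\tau)=r(t)^2\sin\xi\tau\,\sin\xi(y-x),\\
 \iint_{x<0<y}\kappa(y-x)\sin\xi(y-x)\dd x\dd y=-\tfrac12m'(\xi).
\end{gather*}
By \eqref{eq:major}, the integrand of $W(t)$ is at most
$C\widetilde A(t)^2e^{-\delta(y-x)}$, which is integrable over the quadrant. On
bounded neighborhoods of $(t,t)$ we use Lemma~\ref{lem:sin} and
\eqref{eq:limit}. The result is
\[
 W(t)=\tfrac12|m'(\xi)|\sin(\xi\tau)\,r(t)^2+o(1)\widetilde A(t)^2,
 \qquad t\to+\infty,
\]
uniformly in $u$ and $\lambda\in I$.

Consequently $V(t)=W(t)+\|u\|_*^2e^{-2\delta t}$ is comparable to
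$\widetilde A(t)^2$ for $t\ge t_1$, where $t_1\ge t_0$ and the constants are
uniform. It satisfies $V'\le C\eta_\tau V$ there. On $[t_0,t_1]$ we have
$\widetilde A\lesssim\|u\|_*$ by \eqref{eq:slow}. Gr\"onwall's inequality gives
the upper bound. For the lower bound, \eqref{eq:equiv} shows that
$W\asymp A^2$ and $W'\ge-C\eta_\tau W$ for all large $t$.
\end{proof}

In part~(2) below, absolute continuity is deduced from the fact that solutions
do not decay. This is in the spirit of subordinacy theory \cite{GP}, although
that theory is not used.

\begin{proof}[Proof of Theorem~\ref{thm:end}]
(1) If $\lambda\in(0,\Lambda)$ is an eigenvalue, then
$\rho_{y,y}(\{\lambda\})>0$ for some $y\in\supp\mu$. Lemma~\ref{lem:gen} gives
an admissible solution in $L^2(\R)$ that does not vanish identically on
$[t_0,\infty)$. By Lemma~\ref{lem:amp}, $A(t)\ge t^{-o(1)}$, a contradiction.

(2) Let $I\subset(0,\Lambda)$ and $y\in J$. Let $\rho$ and $u_\lambda$ be as in
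Lemma~\ref{lem:gen}, and let $A_\lambda$ be the amplitude $A$ of $u_\lambda$.
By Lemma~\ref{lem:amp}, $\ell(\lambda)=\liminf_{n\to\infty}A_\lambda(n)^2$ is
positive for $\rho$-almost every $\lambda\in I$. Let $\chi\ge0$ be continuous
and supported in $I$. Fatou's lemma and \eqref{eq:weak} give
\[
 \int\chi\ell\dd\rho\le\lim_{n\to\infty}2\int\chi\dd(\rho_{n,n}+\rho_{n+\tau,n+\tau})
 =\frac4\pi\int\chi(\lambda)p(\lambda)\dd\lambda .
\]
Thus $\rho$ is absolutely continuous on $(0,\Lambda)$. The closed span of the
vectors $k_y$ contains $(\ker T)^\perp$, so the first assertion follows.

Now let $v=0$ on $(-\infty,0)$, and take $y=0$. By Lemma~\ref{lem:half},
$T^\perp$ is unitarily equivalent to multiplication by $\lambda$ on
$L^2((0,\infty),\rho)$, and $\|u_\lambda\|_*$ is essentially bounded on $I$.
The upper bound in Lemma~\ref{lem:amp} and the case of equality in
Lemma~\ref{lem:gen} give
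\[
 \frac1\pi\int\chi p\dd\lambda=\lim_{t\to\infty}\int\chi(\lambda)u_\lambda(t)^2\dd\rho(\lambda)
 \le C_I\int\chi\dd\rho .
\]
Hence $\rho$ is equivalent to Lebesgue measure on $(0,\Lambda)$.

(3) Suppose that $\Lambda$ is an eigenvalue, and take $I=[\Lambda/2,\Lambda]$.
Lemma~\ref{lem:gen} gives an admissible solution $u\in C_0(\R)$ at energy
$\Lambda$ such that $A^*(t)=\sup_{s\ge t}A(s)$ is positive for all $t$. Put
\[
 \vartheta(x)=\int_{|x|}^\infty(s-|x|)\kappa(s)\dd s,\qquad U=\vartheta*u .
\]
The function $\vartheta$ is positive, even, and $O(e^{-2\delta|x|})$, and
$\vartheta''=\kappa-\Lambda\delta_0$. Thus $U''=\kappa*u-\Lambda u$. By
\eqref{eq:eigen}, \eqref{eq:major}, and \eqref{eq:equiv}, we have
$|U''(t)|\le C\eta_\infty(t)A(t)$ for large $t$. Since $U$ and $U'$ tend to
zero at $+\infty$,
\[
 |U(t)|\le C\int_t^\infty(s-t)\eta_\infty(s)A(s)\dd s=o(A^*(t)).
\]
On the other hand, $f_t$ is affine at this energy and $f_t(0)=u(t)$. So
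Lemma~\ref{lem:sin} and \eqref{eq:major} give
$U(t)=u(t)\int\vartheta+o(A(t))$. Therefore $u(t)=o(A^*(t))$, and hence
$A^*(t)=o(A^*(t))$. This is impossible.
\end{proof}

\section{Weighted Hankel operators, Helson matrices, and open problems}

\subsection{Weighted Hankel operators}

By Bernstein's theorem, $h$ is the Laplace transform of a positive measure. The
non-zero minors of order $r$ of the kernel $e^{-st}$ all have the same sign.
The Cauchy--Binet formula therefore shows that $h(s+t)$ is totally positive
\cite{Karlin}; compare \cite[Section~5.2]{MLZ}. Put
\[
 \kappa(x)=\Bigl(2\cosh\frac x2\Bigr)^{-\alpha},\qquad
 k(x,y)=e^{\alpha(x+y)/2}h(e^x+e^y)=\kappa(x-y)g(e^x+e^y),
\]
and $\dd\mu=\omega(e^x)\dd x$. The map $(Vf)(t)=w(t)t^{-\alpha/2}f(\log t)$ is
an isometry from $L^2(\mu)$ into $L^2(\R_+)$, and $H=VKV^*$. Thus
$H^\perp\simeq K^\perp$ for a totally positive operator $K$. The Fourier
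transform of $\kappa$ is $m(\xi)=|\Gamma(\alpha/2+i\xi)|^2/\Gamma(\alpha)$. It
satisfies $m(0)=\Lambda_\alpha$ and
\[
 \frac{m'(\xi)}{m(\xi)}=-2\xi\sum_{n\ge0}\frac1{(n+\alpha/2)^2+\xi^2}.
\]

\begin{proof}[Proof of parts~(1)--(3) of Theorem~\ref{thm:hankel}]
Fix an end with $q_\pm>0$. After multiplying $h$ and $w$ by constants, we may
assume that $g_\pm$ and $\omega_\pm$ tend to $1$. Reflect the line if the end
is $-$. Then
\[
 k(x,x+r)=\kappa(r)g_\pm(x+\ell(r)),\qquad v=\omega_\pm,\qquad
 \ell(r)=\pm\log(1+e^{\pm r}).
\]
The standing assumptions of Section~5 hold with $\delta=\alpha/4$.

Let $F(x)=|g_\pm(x+\tau)-g_\pm(x)|+|\omega_\pm(x+\tau)-\omega_\pm(x)|$. Then
\begin{equation}\label{eq:eta}
 \eta_\tau(x)\le C\int_\R e^{-\delta|r|}\bigl[F(x+\ell(r))+F(x+r)\bigr]\dd r .
\end{equation}
Since $F$ is bounded and $|\ell(r)|\le|r|+1$, it follows that
$\int_0^L\eta_\tau\le C+C\int_0^LF$. The bound \eqref{eq:eta} also holds for
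$\eta_\infty$, with $F=|g_\pm-1|+|\omega_\pm-1|$. Under (H3) we have
$\int_0^\infty xF(x+r)\dd x\le C(1+r^2)$. Thus (H1), (H2), and (H3) imply the
respective hypotheses of Theorem~\ref{thm:end}.

It remains to identify $H_\ac$. Apply part~(3) of Theorem~\ref{thm:mult} with
$c=0$. The restriction of $\mu$ to a bounded interval contributes a trace class
operator to $T_\pm$. For the restriction to $\{\pm x>L\}$, Schur's test gives
the norm bound $(q_\pm+o(1))\Lambda_\alpha$ as $L\to\infty$. Hence
$\sigma_{\mathrm{ess}}(K_\pm)\subset[0,q_\pm\Lambda_\alpha]$. In particular,
$K_\pm$ is compact if $q_\pm=0$. If $q_\pm>0$, apply the estimates above with
$\omega_\pm$ replaced by zero on the negative half-line. Part~(2) of
Theorem~\ref{thm:end} then identifies $(K_\pm)_\ac$ with multiplication on
$L^2(0,q_\pm\Lambda_\alpha)$.
\end{proof}

\subsection{Examples with an embedded eigenvalue}

As in \cite{NW}, we choose the eigenfunction first and then solve for the
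perturbation. Here a correction is needed to make two sets of zeros coincide.

\begin{proof}[Proof of part~(4) of Theorem~\ref{thm:hankel}]
Put $\xi=\xi_\lambda$ and $d=\pi/\xi$. For a parameter $N\ge1$, let
\[
 a(x)=(N^2+x^2)^{-1/2},\qquad f_0(x)=a(x)\sin\xi x .
\]
Then $|a'|\le a^2$, $a(x+r)\le(1+|r|)a(x)$, and
$|a(x+r)-a(x)|\le|r|(1+|r|)a(x)^2$. Call a function $F$ \emph{small} if
$|F|+|F'|\le Ca^2$ with $C$ independent of $N$. These inequalities show that
\[
 (\kappa*f_0)(x)-\lambda f_0(x)
 =\int\kappa(r)\bigl(a(x+r)-a(x)\bigr)\sin\xi(x+r)\dd r
\]
is small. In particular, $|(\kappa*f_0)(jd)|\le Ca(jd)^2$ for
$j\in\mathbb Z$.

By Poisson summation,
$\sum_n\kappa(nd)e^{-in\theta}=d^{-1}\sum_jm((\theta+2\pi j)/d)>0$. Fix
$0\le\chi\in C_c^\infty(0,d)$ with integral one, supported so close to $0$ that
$\sum_n(\kappa*\chi)(nd)e^{-in\theta}$ has no real zeros. This sum is analytic
in a strip, so its reciprocal has exponentially decaying Fourier coefficients.
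Hence the system
\[
 \sum_nc_n(\kappa*\chi)((j-n)d)=-(\kappa*f_0)(jd),\qquad j\in\mathbb Z,
\]
has a real solution with $|c_n|\le Ca(nd)^2$. Set
\[
 f=f_0+\sum_nc_n\chi(\cdot-nd),\qquad u=\lambda^{-1}\kappa*f .
\]
Both $f-f_0$ and $u-f_0$ are small and vanish on $d\mathbb Z$. By the mean
value theorem they are bounded by $Ca^2|\sin\xi x|=Ca|f_0|$. Since $a\le1/N$,
for large $N$ the function $v=f/u$ is defined off $d\mathbb Z$ and satisfies
\[
 \tfrac12\le v\le2,\qquad|v-1|\le Ca,\qquad\kappa*(vu)=\lambda u,
 \qquad 0\ne u\in L^2(\R).
\]
This gives the first example, with $g=1$ and $\omega(t)=v(\log t)$.

For the second, let $\mathcal L$ be the bounded self-adjoint operator with
kernel $\Gamma(\alpha)^{-1/2}(st)^{(\alpha-1)/2}e^{-st}$, as in \cite{FP}. The
first example is $\omega^{1/2}\mathcal L^2\omega^{1/2}$, which has the same
non-zero eigenvalues as $\mathcal L\omega\mathcal L$. The latter is of the form
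\eqref{eq:H} with weight $t^{(\alpha-1)/2}$, completely monotone $h$, and
\[
 t^\alpha h(t)=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-s}s^{\alpha-1}
 v(\log s-\log t)\dd s=1+O\bigl(a(\log t)\bigr).\qedhere
\]
\end{proof}

\subsection{Weighted multiplicative Hilbert matrices}

\begin{proof}[Proof of Corollary~\ref{cor:helson}]
We use the factorization from \cite{PP,MLZ}. Put
\[
 (Nc)(t)=t^{(\alpha-1)/2}\sum_nc_n\sqrt{\beta_n}\,n^{-t}.
\]
The given matrix is $N^*N$, while $NN^*$ is the operator \eqref{eq:H} with
$\omega=1$ and $h(t)=\sum_n\beta_nn^{-t}$. The function $g(t)=t^\alpha h(t)$
decays exponentially at infinity, so $q_+=0$. Partial summation gives
\[
 g(t)-q=\frac q{\Gamma(\alpha+1)}\int_0^\infty s^\alpha e^{-s}\varepsilon(e^{s/t})\dd s .
\]
The function $\varepsilon$ is bounded on $(1,\infty)$. As $t\to0$, the range
$s<\sqrt t$ therefore contributes $O(\sqrt t)$. In the remaining range,
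$\log\log e^{s/t}\ge\frac12|\log t|$. Hence $g_-(x)=q+o(1/x)$, and
$g_-(x)=q+O(x^{-p})$ under the additional hypothesis.

In particular, $N$ is bounded. Condition (H1) holds at the end $-$; so does
(H2) if $p>1$, and (H3) if $p>2$. By uniqueness of the coefficients of a
Dirichlet series, $N$ is injective. The statements about eigenvalues and
absolute continuity now follow from Theorem~\ref{thm:hankel}. Finally,
$(\log m+\log n)^{-\alpha}$ is a totally positive kernel on a set bounded
below. The spectrum is therefore simple by part~(2) of Theorem~\ref{thm:mult}.
\end{proof}

\subsection{Open problems}

Under (H1) alone, our argument does not exclude singular continuous spectrum.
For Schr\"odinger operators with potential $O(1/x)$, its absence was proved by
Kiselev \cite{Kiselev}.

\smallskip\noindent\textbf{Question 1.}
Is the singular continuous spectrum of $H$ empty whenever $g_\pm$ and
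$\omega_\pm$ converge at the rate $O(1/x)$?
\smallskip

Suppose that $g=1$. Lemma~\ref{lem:amp} shows that a given
$\lambda\in(0,\Lambda_\alpha)$ is not an eigenvalue if
$\limsup_{x\to\infty}x|\omega_+(x)-1|$ is small enough. By part~(4) of
Theorem~\ref{thm:hankel}, some such restriction is necessary.

\smallskip\noindent\textbf{Question 2.}
What is the critical value of this upper limit, as a function of $\alpha$ and
$\lambda$?

\end{document}
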